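\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Besse's Conjecture and the Ricci Spectrum]
{Besse's Conjecture and the Spectrum of the Ricci Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

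\begin{abstract}
Besse's conjecture asserts that a closed manifold solving the critical
point equation of the total scalar curvature is a round sphere. We prove
it, in every dimension $n\ge3$, when no Ricci eigenvalue below the average
is simple, and when the Ricci tensor has at most two distinct eigenvalues.
The first case contains all almost Hermitian metrics with Hermitian Ricci
tensor. In dimension three we prove the conjecture whenever the Ricci
eigenvalues are functionally dependent. No curvature bound and no condition
on the Weyl tensor is assumed. The conjecture in full generality is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics on a closed manifold are the critical points of the total
scalar curvature among metrics of unit volume. One may instead restrict
this functional to unit volume metrics of constant scalar curvature. The
restricted problem can have further critical points only where the
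linearized Yamabe equation has a kernel. These critical points satisfy an
overdetermined equation, which is the static equation with one
inhomogeneous term added \cite[Section~4.F]{Besse}.

\begin{definition}
Let $(M^n,g)$, $n\ge3$, be a closed connected Riemannian manifold of
constant scalar curvature $R$, and let $E=\Ric-\frac Rn g$. We call
$(M,g,f)$ a \emph{CPE metric} if $f\in C^\infty(M)$ is nonconstant and
solves the \emph{critical point equation}
\begin{equation}\label{eq:CPE}
 -(\Delta f)g+\Hess f-f\Ric=E.
\end{equation}
\end{definition}

\emph{Besse's conjecture} \cite[p.~128]{Besse} states that every CPE
metric is Einstein. By Obata's theorem \cite{Obata}, it is then a round
sphere.

The conjecture is known when $f\ge-1$; see \cite{Besse,Hwang}. Most other
cases involve the Weyl tensor. Lafontaine treated locally conformally flat
metrics \cite{Lafontaine}, Yun, Chang and Hwang treated harmonic curvature
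\cite{YCH}, and Qing and Yuan treated Bach-flat metrics \cite{QY}. In
dimension four it suffices that the self-dual Weyl tensor vanish or be
harmonic \cite{BR,BLR}. For vanishing radial Weyl curvature see
\cite{Baltazar}, and for positivity assumptions on the curvature see
\cite{HY,YH}. Closest in spirit to the present paper, Li and Yu recently
obtained the conjecture under several constraints on $E$ \cite{LY}.

We impose conditions on the eigenvalues of $\Ric$ alone, and they concern
neither their size nor the position of the eigenvectors relative to
$\nabla f$. The first condition is on multiplicities.

\begin{theorem}[Multiple eigenvalues]\label{thm:multiple}
Let $(M^n,g,f)$ be a CPE metric. Suppose that, at each point, every
eigenvalue of $\Ric$ smaller than $R/n$ has multiplicity at least two.
Then $(M,g)$ is a round sphere.
\end{theorem}

This settles the conjecture for a large class of metrics from complex
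geometry.

\begin{corollary}\label{cor:hermitian}
A CPE metric is round if its Ricci tensor is invariant under an orthogonal
almost complex structure. A four-dimensional CPE metric is round if it
solves the Einstein--Maxwell equations.
\end{corollary}

The almost complex structure need not be integrable. The corollary applies
in particular to the conformally K\"ahler Einstein--Maxwell metrics of
\cite{LeBrun,AM}, in every even dimension.

We next allow a simple eigenvalue below the average.

\begin{theorem}[Two eigenvalues]\label{thm:two}
Let $(M^n,g,f)$ be a CPE metric. Suppose that $\Ric$ has at most two
distinct eigenvalues at each point or, more generally, that the
eigenvalues of $E/|E|$ are locally constant on $\{E\ne0\}$. Then $(M,g)$
is a round sphere.
\end{theorem}

In dimension three the spectrum of $E$ is determined by $|E|^2$ and
$\tr E^3$. Here any relation between these two functions suffices.

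\begin{theorem}[Dimension three]\label{thm:three}
Let $(M^3,g,f)$ be a CPE metric with
\begin{equation}\label{eq:dependent}
 d|E|^2\wedge d(\tr E^3)=0 .
\end{equation}
Then $(M,g)$ is a round sphere.
\end{theorem}

Condition \eqref{eq:dependent} holds whenever the image of
$(|E|^2,\tr E^3)$ has empty interior in $\R^2$. Examples are a constant
Ricci eigenvalue, constant $\det\Ric$, or any other polynomial relation
among the Ricci eigenvalues that does not follow from the constancy of
their sum.

Theorem~\ref{thm:multiple} has a counterpart for the critical metrics of
the volume functional introduced by Miao and Tam \cite{MT09}.

\begin{theorem}[Manifolds with boundary]\label{thm:MT}
Let $(M^n,g)$, $n\ge3$, be compact and connected, with nonempty smooth
boundary and constant scalar curvature $R$. Let $u$ be a smooth function,
positive in the interior and zero on $\partial M$, with
\[
 -(\Delta u)g+\Hess u-u\Ric=g .
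\]
If no eigenvalue of $\Ric$ smaller than $R/n$ is simple at any point, then
$M$ is isometric to a geodesic ball in a simply connected space form.
\end{theorem}

These results fall short of the full conjecture. They leave open metrics
with at least three distinct Ricci eigenvalues, one of which is simple and
below the average; in dimension three they leave open the case of
functionally independent eigenvalues.

The proofs take place along the hypersurface $\{f=-1\}$, where the Ricci
term drops out of \eqref{eq:CPE}. Its unit normal is an eigenvector of
$E$. The main observation is that the normal derivative of $E$ can be
computed explicitly there, and that the normal eigenvalue moves three
times as fast as a tangential eigenvalue equal to it. The two must
therefore separate, unless they vanish. The rates are proportional to the
inhomogeneous term of the equation, so the mechanism has no analogue for
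static metrics.

For Theorems~\ref{thm:two} and~\ref{thm:three}, the same expansion shows
that the hypersurface is Einstein. In dimension three this step needs the
next term of the expansion and the Kazdan--Warner identity. A scalar
unique continuation argument then produces a warped product nearby, and
along its continuation the potential is unbounded. We never assume that
$g$ is analytic across $\{f=-1\}$, where the equation degenerates.

Section~\ref{sec:zero} contains the expansion.
Section~\ref{sec:multiple} proves Theorems~\ref{thm:multiple}
and~\ref{thm:MT}. Section~\ref{sec:local} constructs the local warped
product, and Section~\ref{sec:global} deduces Theorems~\ref{thm:two}
and~\ref{thm:three}. Examples in Section~\ref{sec:examples} show which
hypotheses are needed.

\section{The zero set and the expansion of the Ricci tensor}
\label{sec:zero}

We identify symmetric two-tensors with endomorphisms, and write $A^\circ$
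for the trace-free part of $A$. Scalars added to endomorphisms stand for
multiples of the identity. In this section $R=n(n-1)\varepsilon$ is
constant and
\begin{equation}\label{eq:V}
 \Hess u=uE+(\kappa-\varepsilon u)g,\qquad \kappa\ne0\text{ constant}.
\end{equation}

For a CPE metric, the trace of \eqref{eq:CPE} is
$\Delta f=-n\varepsilon f$, so $\varepsilon>0$. We scale the metric so
that $\varepsilon=1$. Then $u=1+f$ solves \eqref{eq:V} with $\kappa=1$.
The function $u$ of Theorem~\ref{thm:MT} solves \eqref{eq:V} with
$\kappa=-1/(n-1)$.

Since $\dv E=0$, equation \eqref{eq:V} gives the familiar identities
\begin{equation}\label{eq:basic}
 \dv(E\nabla u)=u|E|^2,\qquad
 \nabla\bigl(|\nabla u|^2+\varepsilon u^2-2\kappa u\bigr)=2uE\nabla u .
\end{equation}

At a zero of $u$ we have $\Hess u=\kappa g$. A critical zero is therefore
a strict local extremum and an isolated zero. In Theorem~\ref{thm:MT} it
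cannot lie on $\partial M$, where $u$ vanishes identically. The other
zeros form a closed hypersurface $Z$, possibly empty. On $Z$ put
\[
 c=|\nabla u|,\qquad \nu=\nabla u/c,\qquad
 \beta=\kappa/c,\qquad e=E(\nu,\nu).
\]
By \eqref{eq:basic}, $c$ and $\beta\ne0$ are constant on each component of
$Z$. The following integral argument is standard; compare \cite{Hwang}.

\begin{lemma}\label{lem:negative}
For a CPE metric, or in the setting of Theorem~\ref{thm:MT}, either
$E\equiv0$ or $e<0$ at some point of $Z$.
\end{lemma}

\begin{proof}
Integrate the first identity in \eqref{eq:basic} over the closures of
$\{u>0\}$ and $\{u<0\}$. In the closed case this gives
\[
 \int_M|u|\,|E|^2=-2\int_Z c\,e .
\]
In Theorem~\ref{thm:MT} the same formula holds without the factor $2$.
The set $\{u\ne0\}$ is dense, so $e\ge0$ implies $E\equiv0$.
\end{proof}

Fix a component $\Sigma$ of $Z$. In Gaussian coordinates with
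$\partial_t=\nu$ on $\Sigma$, write $g=dt^2+\gamma_t$ and
$\gamma=\gamma_0$. Let $L=\frac12\gamma_t^{-1}\partial_t\gamma_t$ be the
shape operator, $r_t$ the Ricci endomorphism of $\gamma_t$, and $E^T$ the
tangential block of $E$. We use Taylor expansions
\[
 L=\sum L_jt^j,\qquad E^T=\sum E_jt^j,\qquad u=\sum u_jt^j .
\]

\begin{proposition}\label{prop:expansion}
Along $\Sigma$ we have $L_0=\beta$ and
\begin{align}
 r_0&=2E_0+(n-2)(\varepsilon+\beta^2),\label{eq:r0}\\
 E_1&=\tfrac\beta3\bigl(2e-(n+2)E_0\bigr),\label{eq:E1}\\
 E(\partial_t,\partial_t)&=e-n\beta e\,t+O(t^2),\label{eq:normal}\\
 E(\partial_t,X)&=\tfrac12X(e)\,t+O(t^2)\qquad(X\in T\Sigma).
 \label{eq:mixed}
\end{align}
If $n=3$, then $E_0^\circ=E_1^\circ=0$, $L^\circ=O(t^3)$, and
\begin{equation}\label{eq:E2}
 E_2^\circ=\tfrac18(\Hess_\gamma e)^\circ .
\end{equation}
\end{proposition}

\begin{proof}
The normal component of \eqref{eq:V} is
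$u_{tt}=uE(\partial_t,\partial_t)+\kappa-\varepsilon u$. Hence
\[
 u_0=0,\qquad u_1=c,\qquad u_2=\tfrac\kappa2,\qquad
 u_3=\tfrac c6(e-\varepsilon).
\]
In particular $u_0,u_1,u_2$ are constant on $\Sigma$. The mixed component
of \eqref{eq:V} is $X(u_t)-(LX)(u)=uE(\partial_t,X)$. Its left side is
$\frac c2X(e)t^2+O(t^3)$, which proves \eqref{eq:mixed}.

The tangential component of \eqref{eq:V} and the Gauss and Riccati
equations give
\begin{align}
 \Hess_{\gamma_t}u+u_tL&=uE^T+\kappa-\varepsilon u,\label{eq:tan}\\
 E^T&=r_t-\partial_tL-(\tr L)L-(n-1)\varepsilon .\label{eq:gauss}
\end{align}
Put $k=\varepsilon+\beta^2$. Since $\Hess_{\gamma_t}u=O(t^3)$, the first
three coefficients of \eqref{eq:tan} are
\[
 L_0=\beta,\qquad L_1=E_0-k,\qquad
 L_2=E_1-\tfrac\beta2E_0+\beta\bigl(k-\tfrac e2\bigr).
\]
The constant term of \eqref{eq:gauss} is now \eqref{eq:r0}.

Since $\gamma_t=(1+2\beta t)\gamma+O(t^2)$, we have
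$r_t=(1-2\beta t)r_0+O(t^2)$. The linear term of \eqref{eq:gauss} is
therefore
\[
 E_1=-2\beta r_0-2L_2-(n-1)\beta L_1-\beta\tr L_1 .
\]
Substitute the expressions for $r_0,L_1,L_2$ and use $\tr E_0=-e$. The
terms containing $k$ cancel, leaving
$3E_1=-(n+2)\beta E_0+2\beta e$. This is \eqref{eq:E1}. Its trace is
$\tr E_1=n\beta e$, and \eqref{eq:normal} follows from $\tr E=0$.

If $n=3$, then $r_t^\circ=0$. The formulas above show that
$E_0,E_1,L_0,L_1,L_2$ are scalar. The trace-free part of the $t^3$ term
of \eqref{eq:tan}, and that of the $t^2$ term of \eqref{eq:gauss}, read
\[
 \tfrac16(\Hess_\gamma e)^\circ+L_3^\circ=E_2^\circ,\qquad
 E_2^\circ=-3L_3^\circ .
\]
Eliminating $L_3^\circ$ gives \eqref{eq:E2}.
\end{proof}

Because $L_0$ is scalar, $E_1$ is also the tangential block of
$\nabla_\nu E$. Thus Proposition~\ref{prop:expansion} determines
$\nabla_\nu E$ along $\Sigma$. By \eqref{eq:mixed}, $\nu$ is an
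eigenvector of $E$ with eigenvalue $e$.

\section{Rigidity under multiple eigenvalues}\label{sec:multiple}

We use first-order perturbation theory in the following form
\cite[Chapter~II, \S5]{Kato}. Let $A(t)$ be a smooth path of symmetric
matrices, and let $\lambda$ be an eigenvalue of $A(0)$. Let
$\mu_1,\dots,\mu_l$ be the eigenvalues of the compression of $A'(0)$ to
the $\lambda$-eigenspace. Then the eigenvalues of $A(t)$ tending to
$\lambda$ are
\begin{equation}\label{eq:kato}
 \lambda+t\mu_j+o(t),\qquad j=1,\dots,l .
\end{equation}
We apply this to $E$ in a parallel frame along a normal geodesic.

\begin{proposition}\label{prop:split}
Let $p\in Z$ with $e(p)\ne0$. For all small $t>0$, the tensor $E$ has a
simple eigenvalue at $\exp_p(t\nu)$, and this eigenvalue tends to $e(p)$
as $t\to0$.
\end{proposition}

\begin{proof}
The $e$-eigenspace of $E$ at $p$ is $\R\nu\oplus\mathcal W$ with
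$\mathcal W\subset T_pZ$. By Proposition~\ref{prop:expansion}, the
compression of $\nabla_\nu E$ to it is
\begin{equation}\label{eq:arrow}
 \begin{pmatrix}
  -n\beta e& v^{\mathsf T}\\[2pt] v&-\frac n3\beta e\,I_{\mathcal W}
 \end{pmatrix},
\end{equation}
where $v$ is the projection of $\frac12\nabla^\gamma e$ to $\mathcal W$.

If $v=0$, then $-n\beta e$ is a simple eigenvalue of \eqref{eq:arrow},
because $\beta e\ne0$. If $v\ne0$, the plane spanned by $\nu$ and $v$ is
invariant. On this plane the matrix has two distinct eigenvalues, both
different from $-\frac n3\beta e$. On its orthogonal complement the matrix
is the scalar $-\frac n3\beta e$. In either case \eqref{eq:arrow} has a
simple eigenvalue, and \eqref{eq:kato} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:multiple}
and~\ref{thm:MT}}]
If $E\not\equiv0$, Lemma~\ref{lem:negative} gives $p\in Z$ with $e(p)<0$.
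By Proposition~\ref{prop:split}, $E$ has a simple negative eigenvalue at
nearby points. This contradicts the hypothesis, so $g$ is Einstein.

For a CPE metric we obtain $\Hess f=-fg$, and $M$ is a round sphere by
\cite{Obata}. In Theorem~\ref{thm:MT} we use the theorem of Miao and Tam
\cite[Theorem~1.1]{MT11}: a compact connected Einstein manifold with
boundary which carries such a function $u$ is a geodesic ball in a simply
connected space form.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:hermitian}}]
If $\Ric$ commutes with an almost complex structure, its eigenspaces have
even dimension. For an Einstein--Maxwell metric, $E$ is a constant
multiple of $(F^2)^\circ$ for a skew endomorphism $F$. In dimension four,
$F^2$ commutes with an orthogonal complex structure on each tangent space.
Theorem~\ref{thm:multiple} applies in both cases.
\end{proof}

\section{Local rigidity near the zero set}\label{sec:local}

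In this section and the next, $(M,g,f)$ is a CPE metric satisfying the
hypothesis of Theorem~\ref{thm:two} or of Theorem~\ref{thm:three}, and
$\varepsilon=\kappa=1$. The first hypothesis of Theorem~\ref{thm:two}
implies the second, since a trace-free matrix of unit norm with two
distinct eigenvalues has only finitely many possible spectra.

Let $\Sigma$ be a component of $Z$ on which $e$ is negative somewhere. We
first determine the spectrum of $E$ near $\Sigma$, and then the metric.

\subsection{The spectrum near the zero set}

The next two lemmas deal with dimension three. There $E$ has eigenvalues
$e,-e/2,-e/2$ on $\Sigma$, and by \eqref{eq:r0} the Gaussian curvature of
$\Sigma$ is
\begin{equation}\label{eq:K}
 K=1+\beta^2-e .
\end{equation}

\begin{lemma}\label{lem:typeD}
Let $n=3$ and $p\in\Sigma$ with $e(p)\ne0$. If $E$ has a double eigenvalue
at all points near $p$, then at $p$
\begin{equation}\label{eq:typeD}
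 (\Hess_\gamma e)^\circ=\tfrac4{3e}(de\otimes de)^\circ .
\end{equation}
\end{lemma}

\begin{proof}
Along the normal geodesic from $p$, the double eigenvalue $\lambda(t)$
tends to $-e/2$. The matrix $E-\lambda$ has rank one, and its normal entry
is $\frac32e+O(t)\ne0$. Hence the Schur complement of this entry vanishes.
By \eqref{eq:mixed}, this says
\[
 E^T-\lambda=\frac{t^2}{6e}\,de\otimes de+O(t^3).
\]
Since $L^\circ=O(t^3)$, the coordinate frame may be used in place of a
parallel frame to this order. Take trace-free parts and apply
\eqref{eq:E2}.
\end{proof}

Equation \eqref{eq:typeD} says that $e^{-1/3}$ has pure-trace Hessian. It
is a real form of the type~D equation for isolated horizons in \cite{DLP}.

\begin{lemma}\label{lem:KW}
Let $n=3$. If \eqref{eq:typeD} holds on $\Sigma\cap\{e\ne0\}$, then $e$ is
constant on $\Sigma$.
\end{lemma}

\begin{proof}
Where $e\ne0$, the function $F=e^{-1/3}$ satisfies
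$\Hess_\gamma F=\psi\gamma$ for some function $\psi$. Taking the
divergence gives $d\psi=-K\,dF$. Along a unit speed geodesic we thus have
the linear system $F''=\psi$, $\psi'=-KF'$, whose coefficients are
bounded. So $F$ cannot blow up at finite distance, and $e$ has no zero on
$\Sigma$.

Now $\nabla^\gamma F$ is a conformal vector field on the closed surface
$\Sigma$. For such a field $X$, the Kazdan--Warner identity
\cite{KW,BE} states that $\int_\Sigma X(K)=0$. By \eqref{eq:K},
$dK=3F^{-4}dF$. Hence $\int_\Sigma F^{-4}|dF|^2=0$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The function $e$ is a negative constant on $\Sigma$. On a collar of
$\Sigma$,
\begin{equation}\label{eq:form}
 E=\frac{\theta}{n-1}\bigl(n\,\xi\otimes\xi-g\bigr)
\end{equation}
for a smooth function $\theta$ and a smooth unit vector field $\xi$, with
$\theta=e$ and $\xi=\nu$ on $\Sigma$.
\end{proposition}

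\begin{proof}
\emph{Case 1: the hypothesis of Theorem~\ref{thm:two}.}
Let $p\in\Sigma$ with $e(p)\ne0$. Along the normal geodesic, all
eigenvalues of $E$ are multiplied by the same smooth factor
$s(t)=|E|(t)/|E|(0)$. By \eqref{eq:kato}, the compression of
$\nabla_\nu E$ to the $\lambda$-eigenspace is the scalar $s'(0)\lambda$.

For $\lambda=e$, formula \eqref{eq:arrow} forces $\mathcal W=0$ and
$s'(0)=-n\beta$. For an eigenvalue $\lambda$ of $E_0$, formula
\eqref{eq:E1} then gives
\[
 \tfrac13\bigl(2e-(n+2)\lambda\bigr)=-n\lambda,
 \qquad\text{that is,}\qquad \lambda=-\frac e{n-1}.
\]
Since the normalized spectrum is locally constant, \eqref{eq:form} holds
in a neighborhood of $p$ in $M$.

It remains to show that $e$ is constant. For $n=3$ this follows from
Lemmas~\ref{lem:typeD} and~\ref{lem:KW}. For $n\ge4$, \eqref{eq:r0} shows
that $r_0$ is scalar on $\{e\ne0\}$. By Schur's lemma $e$ is locally
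constant on that set, and hence constant on the connected manifold
$\Sigma$.

\smallskip
\noindent\emph{Case 2: the hypothesis of Theorem~\ref{thm:three}.}
Put
\[
 A=|E|^2,\qquad \delta=A^3-6(\tr E^3)^2 .
\]
The function $\delta$ is twice the discriminant of the characteristic
polynomial of $E$. On $\Sigma$ we have $A=\frac32e^2$ and $\delta=0$. By
\eqref{eq:dependent}, $\delta$ is locally constant on regular level sets
of $A$.

Suppose that $e(p)\ne0$ and $de(p)\ne0$. Then $p$ has a neighborhood in
which the level sets of $A$ are regular, connected, and meet $\Sigma$. So
$\delta=0$ near $p$, and Lemma~\ref{lem:typeD} gives \eqref{eq:typeD} at
$p$. On the interior of $\{de=0\}$, equation \eqref{eq:typeD} is trivial.
By continuity it holds wherever $e\ne0$. Lemma~\ref{lem:KW} shows that $e$
is a negative constant.

In particular $e$ is a simple eigenvalue. It extends to a smooth
eigenvalue $\theta$ on a collar, with unit eigenvector $\xi$. By
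Proposition~\ref{prop:expansion}, $\partial_tA=-9\beta e^2\ne0$ on
$\Sigma$. The nearby level sets of $A$ are therefore graphs over $\Sigma$,
and $\delta$ is constant on each of them.

If $\delta\ne0$ on one such graph, the eigenlines of $E$ split the bundle
$\xi^\perp$ over it. This bundle is isomorphic to $T\Sigma$, so
$\chi(\Sigma)=0$. But $K>0$ by \eqref{eq:K}, a contradiction. Hence
$\delta=0$ on a collar, which is \eqref{eq:form}.
\end{proof}

\subsection{The metric near the zero set}

We need the strong unique continuation theorem of Aronszajn, Krzywicki and
Szarski \cite{AKS}; see also \cite[Theorem~17.2.6]{Hormander}. Let
$(a^{ij})$ be real, positive definite and locally Lipschitz on a connected
open set. If a $C^2$ function $v$ satisfies
\[
 |a^{ij}\partial_i\partial_jv|\le C(|v|+|\nabla v|)
\]
and vanishes to infinite order at one point, then $v\equiv0$.

\begin{proposition}\label{prop:warped}
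On a collar of $\Sigma$ we have $g=dt^2+h(t)^2\gamma$ and $u=u(t)$, with
$h(0)=1$ and $h'(0)=\beta\ne0$. Setting $m=-e/(n-1)>0$, we have
$\theta=eh^{-n}$ and
\begin{gather}
 h''+h=mh^{1-n},\label{eq:h}\\
 u''+\bigl(1+(n-1)mh^{-n}\bigr)u=1,\qquad u'h'-uh''=h .\label{eq:u}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Comparison with a radial solution.}
Let $w(s)$ and $\eta(s)$ solve, near $s=0$,
\[
 w'=2s\eta,\qquad
 (w+2s-s^2)\eta'+n(1-s)\eta=\tfrac n{n-1}s\eta^2,
\]
with $w(0)=c^2$ and $\eta(0)=e$. Define
\[
 D=|\nabla u|^2+u^2-2u-w(u),\qquad P=E\nabla u-\eta(u)\nabla u .
\]
We have $\Delta u=n(1-u)$ and $|E|^2=\frac n{n-1}\theta^2$. Together with
\eqref{eq:basic}, this gives
\[
 \nabla D=2uP,\qquad
 \dv P=\tfrac n{n-1}u\bigl(\theta^2-\eta(u)^2\bigr)-\eta'(u)D .
\]
Moreover $\inner P\xi=(\theta-\eta(u))\inner{\nabla u}\xi$, and
$\inner{\nabla u}\xi\ne0$ near $\Sigma$. Hence
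\begin{equation}\label{eq:divP}
 \dv P=u\inner BP-\eta'(u)D
\end{equation}
for a smooth vector field $B$.

Both $D$ and $\nabla D$ vanish on $\Sigma$. So $D=u^2G$ with $G$ smooth,
and $P=G\nabla u+\frac u2\nabla G$. Since $P=0$ on $\Sigma$, also $G=0$ on
$\Sigma$.

\smallskip
\noindent\emph{Step 2. Unique continuation.}
Substituting into \eqref{eq:divP} gives
\[
 \Delta G+\tfrac3u\inner{\nabla u}{\nabla G}+\tfrac{2n}uG
 =b_0G+\inner{B_0}{\nabla G}
\]
with $b_0$ and $B_0$ smooth. The expressions $\nabla u/u-\partial_t/t$ and
$1/u-\beta/t$ are smooth. Therefore $G_1=\exp(2n\beta t/3)\,G$ satisfies
\begin{equation}\label{eq:G}
 \partial_t^2G_1+\tfrac3t\partial_tG_1+\Delta_{\gamma_t}G_1
 =b_1G_1+\inner{B_1}{\nabla G_1}
\end{equation}
with $b_1$ and $B_1$ smooth.

If $G_1=t^j\phi+O(t^{j+1})$ with $j\ge1$, the leading term of \eqref{eq:G}
is $j(j+2)\phi\,t^{j-2}$, so $\phi=0$. Thus $G_1$ vanishes to infinite
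order along $\Sigma$.

For either choice of sign, put $v(x,y)=G_1(\pm|x|,y)$, where $y\in\Sigma$
and $x$ lies in a small ball of $\R^4$. This function is smooth and
vanishes to infinite order at $x=0$. The left side of \eqref{eq:G} is
$\Delta_xv+\Delta_{\gamma_{\pm|x|}}v$, an elliptic operator with Lipschitz
coefficients. The unique continuation theorem, applied in charts, gives
$v\equiv0$. Hence $D=0$ and $P=0$ on a collar.

\smallskip
\noindent\emph{Step 3. The warped product.}
Now $|\nabla u|$ is a function of $u$, so $u=u(t)$. Since $P=0$, we have
$\xi=\partial_t$ and $\theta=\eta(u)$. By \eqref{eq:tan} and
\eqref{eq:form},
\begin{equation}\label{eq:L}
 u'L=1-u-\frac{u\theta}{n-1}.
\end{equation}
Thus $L$ is a scalar function of $t$, and $\gamma_t=h(t)^2\gamma$.

The identity $\dv E=0$ becomes $\theta'+n\theta h'/h=0$, so
$\theta=eh^{-n}$. The formula $\Ric(\partial_t,\partial_t)=-(n-1)h''/h$
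gives \eqref{eq:h}. The normal component of \eqref{eq:V} and equation
\eqref{eq:L} give \eqref{eq:u}.
\end{proof}

\section{Global continuation and the remaining proofs}\label{sec:global}

Warped products of this kind have harmonic curvature, so their exclusion
is in substance contained in \cite{Lafontaine,YCH}. We give a direct
argument. It amounts to the monotonicity of a period function, and uses
Chicone's convexity criterion \cite{Chicone}.

\begin{lemma}\label{lem:ODE}
Let $m>0$. Every nonconstant positive local solution $h$ of \eqref{eq:h}
extends to a positive periodic solution on $\R$. Every local solution of
\eqref{eq:u} extends to a solution $U$ on $\R$ which is unbounded on
$[0,\infty)$.
\end{lemma}

\begin{proof}
Put $y=h^2/2$, $z=h'$ and $d\tau=h\,dt$, and let a dot denote $d/d\tau$.
Then
\[
 \dot y=z,\qquad \dot z=-V'(y),\qquad V'(y)=1-m(2y)^{-n/2}.
\]
The function $V$ is strictly convex and tends to $\infty$ at both ends of
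$(0,\infty)$. Normalize it so that its minimum is $V(y_0)=0$. The energy
$H=z^2/2+V(y)$ is a positive constant. Hence the solution is periodic, and
the zeros of $z$ are simple.

The first equation in \eqref{eq:u} is linear, so $U$ exists on $\R$. It
implies, together with \eqref{eq:h}, that $U'h'-Uh''-h$ is constant. So
the second equation also holds everywhere, and it reads
$\dot Uz-U\dot z=1$.

The functions $Q=V/V'$ and $\Gamma=V/(V')^2$ are smooth on $(0,\infty)$.
Let $S$ be a primitive in $\tau$ of $\frac12-Q'(y)$. The function
$Y=HU-Q(y)-zS$ satisfies
\[
 \dot Yz-Y\dot z=H-V-Q'z^2-\dot Sz^2=0 .
\]
Since the zeros of $z$ are simple, $Y$ is a constant multiple of $z$. It
thus suffices to show that $S$ has a nonzero increment over a period. As
$Q'-\frac12=\frac12V'\Gamma'$, this increment is
\begin{equation}\label{eq:increment}
 \tfrac12\oint\dot z\,\Gamma'(y)\,d\tau
 =-\tfrac12\oint z^2\,\Gamma''(y)\,d\tau .
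\end{equation}

We claim that $\Gamma''>0$ for $y\ne y_0$. Put
\[
 N=6V''+\frac{(n+2)V'}y=\Bigl(4-\frac4n\Bigr)V''+\frac{n+2}y>0 .
\]
Using $V'''=-\frac{n+2}{2y}V''$, we compute
\[
 \Gamma''=\frac{NV''}{(V')^4}\Bigl(V-\frac{3(V')^2}N\Bigr),\qquad
 \Bigl(V-\frac{3(V')^2}N\Bigr)'=\frac{(n+2)(n-1)(V')^3}{y^2N^2}.
\]
The expression $V-3(V')^2/N$ vanishes at $y_0$, and its derivative has the
sign of $y-y_0$. It is therefore positive elsewhere. This proves the
claim, so \eqref{eq:increment} is negative.
\end{proof}

On $\{u\ne0\}$ the pair $(g,u)$ solves
\[
 \Ric=u^{-1}\Hess u+(n-u^{-1})g,\qquad \Delta u=n(1-u).
\]
In harmonic coordinates this is an elliptic system. Hence $g$ and $u$ are
real analytic on that set; see \cite{DK,Corvino}.

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:two}
and~\ref{thm:three}}]
By Obata's theorem it suffices to prove $E\equiv0$. Otherwise,
Lemma~\ref{lem:negative} gives a component $\Sigma$ to which
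Section~\ref{sec:local} applies. Let $h$ and $U$ be the extensions to $\R$
of the functions in Proposition~\ref{prop:warped}. Define
\[
 \Psi:\R\times\Sigma\to M,\qquad \Psi(t,y)=\exp_y(t\nu).
\]
We claim that, for all $t\ge0$,
\begin{equation}\label{eq:global}
 \Psi^*g=dt^2+h(t)^2\gamma,\qquad u\circ\Psi=U(t).
\end{equation}
This holds for small $t$. Suppose that it holds on a maximal interval
$[0,T]$ with $T<\infty$. Then $\Psi$ is a local diffeomorphism near
$\{T\}\times\Sigma$.

Assume first that $U(T)\ne0$. The function $U$ is analytic and
nonconstant, so we can choose $t_1<T$ close to $T$ with $U'(t_1)\ne0$.
Then $\Psi(t_1,\cdot)$ is a local diffeomorphism into a regular level set
of $u$, which is an analytic hypersurface. Pull its analytic structure
back to $\Sigma$. For $t$ in a neighborhood of $[t_1,T]$, the map $\Psi$
is the normal exponential map of this hypersurface and takes values in
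$\{u\ne0\}$. Both sides of each identity in \eqref{eq:global} are
therefore analytic there, and the identities extend beyond $T$.

Assume next that $U(T)=0$. By \eqref{eq:u}, $U'(T)\ne0$. So
$\Psi(T,\cdot)$ covers a component $\Sigma'$ of $Z$. On $\Sigma'$ the
normal eigenvalue of $E$ is $eh(T)^{-n}<0$, and
Proposition~\ref{prop:warped} applies to $\Sigma'$ as well. Near
$\{T\}\times\Sigma$, the map $\Psi$ is the normal exponential map of
$\Sigma'$, up to translation and reflection in $t$. Hence $\Psi^*g$ is a
warped product there, and $u\circ\Psi$ depends only on $t$. Equation
\eqref{eq:h} is preserved by translating and reflecting $t$, and by the
substitution $(h,m)\mapsto(ah,a^nm)$. The warping function and
$u\circ\Psi$ thus solve \eqref{eq:h} and \eqref{eq:u}, and they agree with
$h$ and $U$ for $t\le T$. By uniqueness, \eqref{eq:global} again extends
beyond $T$.

Both cases contradict the maximality of $T$, so \eqref{eq:global} holds
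for all $t\ge0$. Since $M$ is compact, $U$ is bounded on $[0,\infty)$.
This contradicts Lemma~\ref{lem:ODE}.
\end{proof}

\section{Examples and the role of the hypotheses}\label{sec:examples}

The first example shows that the inhomogeneous term in \eqref{eq:CPE}
cannot be dropped.

\begin{example}
Let $M=\Sph^2\times\Sph^2$, where the factors have curvatures $1$ and $2$.
Let $u$ be a first eigenfunction of the first factor. Then
$-(\Delta u)g+\Hess u-u\Ric=0$. The metric is K\"ahler, and its Ricci
tensor has two double eigenvalues. Thus the analogues of
Theorems~\ref{thm:multiple} and~\ref{thm:two} fail for closed static
manifolds. In this case $\beta=0$, and the eigenvalues in
\eqref{eq:arrow} do not separate.
\end{example}

The second example, of the warped type studied in \cite{MT11}, shows that
Theorems~\ref{thm:two} and~\ref{thm:three} are global results.

\begin{example}
Let $h$ be a nonconstant solution of \eqref{eq:h} with $m>0$. The quantity
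\[
 k=(h')^2+h^2+\tfrac{2m}{n-2}h^{2-n}
\]
is a positive constant. Let $\gamma$ be the round metric of curvature $k$
on $\Sph^{n-1}$. The metric $dt^2+h^2\gamma$ on $\R\times\Sph^{n-1}$ is
complete and has scalar curvature $n(n-1)$. The eigenvalues of $E$ are
\[
 -(n-1)mh^{-n}\ \ \text{(simple)},\qquad
 mh^{-n}\ \ \text{(multiplicity $n-1$)}.
\]
If $U$ solves \eqref{eq:u}, then $f=U-1$ solves \eqref{eq:CPE}. So
compactness cannot be replaced by completeness in
Theorems~\ref{thm:two} and~\ref{thm:three}.

The proof of Lemma~\ref{lem:ODE} shows that $U$ changes sign infinitely
often. On a slab between consecutive zeros on which $U<0$, the function
$-U/(n-1)$ solves the equation of Theorem~\ref{thm:MT}. Every Ricci
eigenvalue above the average is multiple there, yet the slab is not a
ball. The words ``smaller than'' in Theorem~\ref{thm:MT} therefore cannot
be replaced by ``larger than''.
\end{example}

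\end{document}
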